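\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cV}{{\cal V}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Exact Solution and Critical Behaviour of Gaussian Level-Set Percolation on Complex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the level-set percolation problem for massive and massless Gaussian free fields on configuration model networks with any degree distribution of finite mean, and we prove that the solution is exact. It is given by cavity equations whose messages are functions of the local field; the scalar equations proposed earlier turn out to be an approximation. We obtain the critical level directly in the thermodynamic limit from a linear recursion, show that the transition is continuous, and determine the exponents $\beta$ and $\gamma$. Whenever the critical level is positive, as it always is for massless fields, both equal one, however fat the tail of the degree distribution. At negative critical levels, scale-free networks can have an anomalous $\beta$.
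\end{abstract}

\maketitle

{\em Introduction.}---Whether a network keeps a giant connected component after losing some of its vertices or edges decides whether it can sustain transport, an epidemic, or long range order. For independent removal on random graphs the question is well understood \cite{NewBk,CNSW}, down to the percolation probabilities of individual nodes \cite{KNZ,KuRog}. One of the main lessons is that hubs matter. For a degree distribution $p_k\sim k^{-\tau}$ the giant component survives any finite dilution if $2<\tau\le3$ \cite{CEbAH}, and it vanishes with the anomalous exponent $\beta=1/(\tau-3)$ if $3<\tau<4$ \cite{CbAH}.

Much less is known when the retained vertices are those on which a Gaussian free field exceeds a level $h$, a correlated problem with a long history on lattices \cite{BLM,RoSz,DGRS}. For the massless field on {\em regular\/} trees, the critical level has a spectral characterization \cite{Sz16}, the percolation probability solves a non-linear integral equation \cite{AbCe}, and the critical behaviour is known \cite{CeLo}. Existence and uniqueness of the giant cluster have been established on random regular graphs and regular expanders \cite{CoKe,Cer}. On Galton--Watson trees of finite mean offspring the critical level is known to be finite and positive \cite{AbSz,DGP}. Recent results for non-regular expanders of bounded degree \cite{GoPa} concern the metric graph variant of the model, which has a different threshold.

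The work closest to ours is that of K\"uhn \cite{Ku24a,Ku24b}, who proposed a non-rigorous cavity solution for arbitrary degree distributions. He expected it to be exact for large systems, and listed the critical level in the thermodynamic limit and the sizes of finite clusters as open problems. To our knowledge, the size of the giant cluster, the critical level and the critical exponents have not been rigorously determined for any non-degenerate degree distribution. The present letter does this. We show that the equations of \cite{Ku24a,Ku24b} need to be corrected, prove the corrected ones, and answer both open questions. Complete proofs are given in the supplementary material below.

{\em Cavity Equations for Gaussian Free Fields on Random Graphs.}---We consider the configuration model on $N$ sites. The fraction of sites of degree $k$ converges to $p_k$, and the mean degree converges to $\langle k\rangle=\sum_kkp_k\in(0,\infty)$. We only require that the graph itself percolates,
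\be
\nu=\langle k(k-1)\rangle/\langle k\rangle\in(1,\infty]\ .
\ee
The edges $e=(ij)$ carry i.i.d.\ couplings $K_e\in[K_-,K_+]$, with $0<K_-\le K_+<\infty$. The field has a density proportional to $e^{-\cS}$, where
\be
\cS(\bm x)=\frac{\mu_N}{2}\sum_ix_i^2+\frac12\sum_{e=(ij)}K_e(x_i-x_j)^2\ .
\label{S}
\ee
We assume $\mu_N\to\mu\in[0,\infty)$ and $N\mu_N\to\infty$. In the massless case $\mu=0$, the second condition suppresses the zero mode of the weighted graph Laplacian $L$. A site is {\em open\/} if $x_i\ge h$, and $\cC_1,\cC_2$ are the two largest clusters of open sites.

Locally the graph converges to a random tree, whose root $o$ has degree distribution $p_k$ and whose other sites have degree distribution $kp_k/\langle k\rangle$. Angle brackets denote averages over this tree and its couplings, while $\E$ also includes the field. For $j\in\partial i$, the {\em branch\/} $T_j^{(i)}$ is the part of the tree reached from $i$ through $j$. We write $\varphi_\omega(x)=\sqrt{\omega/2\pi}\,e^{-\omega x^2/2}$. As in \cite{Ku24a}, the field on the tree is described by cavity precisions,
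\be
\omega_j^{(i)}=\mu+\!\!\sum_{\ell\in\partial j\setminus i}\!\!\kappa_\ell^{(j)}\ ,\qquad
\kappa_j^{(i)}=\frac{K_{ij}\omega_j^{(i)}}{K_{ij}+\omega_j^{(i)}}\ ,
\label{om}
\ee
of which we take the largest solution. The marginal of $x_i$ is $\varphi_{\omega_i}$, with $\omega_i=\mu+\sum_{j\in\partial i}\kappa_j^{(i)}$. Given $x_i=x$, the branches at $i$ are independent, and $x_j$ has the density
\be
P_j^{(i)}(y|x)=\varphi_{K+\omega}\Big(y-\frac{Kx}{K+\omega}\Big)\ ,
\label{P}
\ee
with $K=K_{ij}$ and $\omega=\omega_j^{(i)}$. If $\mu=0$ and the whole tree is finite, we count all its sites as closed, in line with $\varphi_0=0$.

Call $T_j^{(i)}$ {\em alive\/} if it contains an infinite open path starting at $j$, and let $u_j^{(i)}(x)$ be the probability of this event given $x_i=x$. A branch is alive if and only if $j$ is open and one of its sub-branches is alive. Conditioning on $x_j=y$ therefore gives
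\be
u_j^{(i)}(x)=\!\int_h^\infty\!\!dy\,P_j^{(i)}(y|x)\Big[1-\!\!\prod_{\ell\in\partial j\setminus i}\!\!\big(1-u_\ell^{(j)}(y)\big)\Big].
\label{u}
\ee
The $n$-th iterate of Eq.\,\eqref{u} from $u\equiv1$ is the probability of an open path of $n$ sites, so $u$ is the largest solution with values in $[0,1]$. The root lies in an infinite cluster with probability
\be
g_o=\int_h^\infty dx\,\varphi_{\omega_o}(x)\Big[1-\prod_{j\in\partial o}\big(1-u_j^{(o)}(x)\big)\Big]\ .
\label{go}
\ee

In \cite{Ku24a,Ku24b} the square bracket in Eq.\,\eqref{u} is in effect replaced by its average conditioned on $\{x_j\ge h\}$, which yields one number per directed edge. This presumes that the {\em event\/} $\{x_j\ge h\}$ screens the branch from $x_i$. Only the {\em value\/} of $x_j$ does so, and we show below that the replacement shifts the threshold.

{\em Thermodynamic Limit.}---Let $g(h)=\langle g_o\rangle$ and $h_c=\sup\{h:g(h)>0\}$. Our first result is that Eqs.\,\eqref{om}--\eqref{go} describe large finite graphs exactly.

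{\bf Result 1.} {\em At every level $h$, including $h_c$,
\be
|\cC_1|/N\to g(h)\ ,\qquad|\cC_2|/N\to0
\label{LLN}
\ee
in probability. The empirical distribution of the local percolation probabilities $g_i={\rm Prob}(i\in\cC_1\,|\,\mbox{graph, couplings})$ converges weakly, in probability, to the law of $g_o$.}

Equation \eqref{LLN} also holds for the zero-average field on graphs of minimum degree at least three and on the Erd\H{o}s--R\'enyi giant component. This, and the generating function of finite cluster sizes, are derived in Sect.\,\ref{secExt}.

To locate $h_c$, let $z_n(h)$ be the mean number of sites at distance $n$ in the cluster of the root, and put
\be
\chi(h)=\sum_{n\ge0}z_n(h)\ ,\qquad\Lambda(h)=\limsup_{n\to\infty}z_n(h)^{1/n}\ .
\ee
The $z_n$ are generated by the linearization of Eq.\,\eqref{u} at $u=0$. Its disorder average closes once we keep track of the precision as well as the field. Let $m_r=\mu+\kappa_1+\dots+\kappa_r$, with independent $\kappa_\ell$ distributed as in Eq.\,\eqref{om}. With $\kappa=K\omega/(K+\omega)$ and $P(y|x)$ as in Eq.\,\eqref{P}, define
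\begin{align}
f_1(\omega,y)&=\sum_kkp_k\Big\langle\int_h^\infty\!\!dx\,\varphi_{m_{k-1}+\kappa}(x)P(y|x)\Big\rangle,\nonumber\\
f_{n+1}(\omega,y)&=\sum_k\frac{k(k-1)p_k}{\langle k\rangle}\label{T}\\
&\quad\times\Big\langle\int_h^\infty\!\!dx\,f_n(m_{k-2}+\kappa,x)P(y|x)\Big\rangle,\nonumber
\end{align}
where the averages are over $K$ and the $m_r$ at fixed $\omega$. Then $z_n=\langle\int_h^\infty dy\,f_n(\omega,y)\rangle$ for $n\ge1$, with $\omega$ distributed as a cavity precision. Thus $\Lambda(h)$ is the growth rate of a deterministic linear recursion in two variables, which requires no solution of the non-linear equation \eqref{u}.

{\bf Result 2.} {\em The critical level is finite, and $g$ is continuous, so that $g(h_c)=0$. Moreover $\Lambda(h)>1$ for $h<h_c$, $\Lambda(h)<1$ for $h>h_c$, and}
\be
\Lambda(h_c)=1\ .
\label{hc}
\ee

In particular, there is no range of levels above $h_c$ in which rare neighbourhoods make the mean cluster size $\chi$ diverge.

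{\em Critical Behaviour and the Role of Hubs.}---We write $A\asymp B$ if $A/B$ stays between two positive constants as $h\to h_c$.

{\bf Result 3.} {\em {\bf (a)} If $h_c>0$ or $\langle k^3\rangle<\infty$, then
\be
g(h)\asymp h_c-h\qquad(h\uparrow h_c)\ .
\label{beta}
\ee
{\bf (b)} If $h_c<0$, then
\be
\sum_kp_kk^2\min\{1,kg(h)\}\asymp h_c-h\qquad(h\uparrow h_c)\ .
\label{anom}
\ee
{\bf (c)} In both cases $\chi(h)\asymp(h-h_c)^{-1}$ as $h\downarrow h_c$.

{\bf (d)} One has $h_c>0$ if $\mu=0$ or $\nu>2$, and $h_c<0$ if $\mu>0$ and $\nu\sqrt{1+2K_+/\mu}<2$.}

Positivity of $h_c$ for $\mu=0$ and finite $\nu$ is due to \cite{AbSz,DGP}. Combined with (a) and (c), it shows that the massless field has $\beta=\gamma=1$ for {\em every\/} degree distribution of finite mean. The same holds at any mass if $2<\tau\le3$, where independent percolation has no transition at positive density. If instead $h_c<0$, Eq.\,\eqref{anom} gives $\beta=1/(\tau-3)$ for $3<\tau<4$, and $g\asymp(h_c-h)/|\ln(h_c-h)|$ for $\tau=4$.

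The reason for this dichotomy is that the field on a site of degree $k$ has a variance of order $1/k$. At negative levels hubs are almost always open. At positive levels they are open with a probability exponentially small in $k$, so the field acts like a targeted attack \cite{CNSW}.

The proofs of continuity and of Eqs.\,\eqref{beta} and \eqref{anom} rest on an exact sum rule. For $h\le h'$, let $S$ and $R$ be the numbers of branches at the root that are alive at levels $h$ and $h'$, respectively. Then
\be
\E\big[\one_{\{h\le x_o<h'\}}\,R\,\one_{\{S\ge2\}}\big]=\E\big[\one_{\{x_o\ge h'\}}\,\Delta\big]\ ,
\label{sum}
\ee
where
\be
\Delta=(S-R)\one_{\{R\ge2\}}+(S-2)_+\one_{\{R=1\}}\ge0\ .
\ee
The left side requires two live branches and a field in a narrow window, while the right side requires three live branches. Their balance fixes the order of $g$ without any spectral analysis of Eq.\,\eqref{T}.

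{\em Random Regular Graphs.}---For degree $c\ge3$ and uniform couplings, all branches are equivalent. One has $z_n=\frac{c}{c-1}(1,{\cal L}_h^n1)$ for $n\ge1$, where
\be
({\cal L}_hf)(x)=(c-1)\int_h^\infty dy\,P(y|x)f(y)
\ee
is self-adjoint on $L^2([h,\infty),\varphi_{\omega_o}dx)$. For $\mu=0$ this is the operator of \cite{Sz16}, and Eq.\,\eqref{u} reduces to the equation of \cite{AbCe}. Jensen's inequality for the spectral measure of the constant function, followed by the Cauchy--Schwarz inequality, gives
\be
\Lambda(h)\ge\frac{\|{\cal L}_h1\|}{\|1\|}>\frac{(1,{\cal L}_h1)}{(1,1)}\ .
\ee
The second inequality is strict because ${\cal L}_h1$ is not constant. The threshold condition of the scalar theory, Eq.\,(17) of \cite{Ku24a}, sets the last quotient equal to one. By Result 2, that threshold lies {\em strictly below\/} $h_c$ for all $c$, $K$ and $\mu$.

{\em Summary and Discussion.}---We have determined the size of the giant cluster, the distribution of local percolation probabilities, the critical level and the exponents $\beta$ and $\gamma$ for Gaussian level sets on configuration model networks. Graphs with leaves, long chains or infinite degree variance are included, with or without a mass. On scale-free networks, the sign of $h_c$ decides whether hubs can affect the exponents.

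Some questions remain. Result 3 does not cover the borderline case in which $h_c=0$ and $\langle k^3\rangle=\infty$. It also gives exponents but not amplitudes, and Result 1 does not give the order of $|\cC_2|$. For the massless field on regular graphs these finer quantities are known \cite{CeLo,CoKe}, and it would be interesting to obtain them for heterogeneous networks.

\onecolumngrid
\clearpage
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\large\bf Supplementary Material}
\end{center}

These notes prove the results of the letter. Section \ref{secId} collects identities, Sect.\,\ref{secCont} establishes continuity of $g$, and Sect.\,\ref{secTD} proves Result 1. The bounds of Sect.\,\ref{secBd} are then used in Sects.\,\ref{secStab} and \ref{secCrit} to complete Results 2 and 3. Throughout, $k_0\ge3$ is a fixed degree with $p_{k_0}>0$, which exists because $\nu>1$. From here on $c$ and $C$ denote positive constants that may change from line to line.

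\section{Gaussian Identities and Mass Transport}
\label{secId}

The field on the tree is the limit of fields clamped to zero outside growing finite sets. Its law does not depend on the choice of root, and its precisions are the decreasing limits of Eqs.\,\eqref{om} iterated from $\omega=\infty$. For $\mu=0$, $\omega_j^{(i)}$ is an effective conductance to infinity. It is almost surely positive on infinite branches, since supercritical Galton--Watson trees are transient on survival \cite{Ly90}. Monotone limits commute, so on infinite trees the covariances at mass $\epsilon$ converge to the massless ones as $\epsilon\downarrow0$.

By Eq.\,\eqref{P}, the field can be generated outward from the root as
\be
x_j=\frac{Kx_i}{K+\omega}+\frac{\xi_j}{\sqrt{K+\omega}}\ ,
\label{AR}
\ee
with independent standard Gaussians $\xi_j$. Raising $x_i$ thus raises the field on the whole branch, and $u_j^{(i)}(x)$ is non-decreasing in $x$. Completing the square gives
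\[
e^{-\kappa x^2/2}P(y|x)=\sqrt{\frac{K+\omega}{2\pi}}\;e^{-K(x-y)^2/2}\,e^{-\omega y^2/2}\ .
\]
Using $\kappa(K+\omega)=K\omega$ and subadditivity of the square root, we get
\begin{align}
\varphi_\kappa(x)P(y|x)&=\varphi_K(x-y)\varphi_\omega(y)\ ,\label{G1}\\
e^{-\kappa x^2/2}P(y|x)&\le\varphi_K(x-y)e^{-\omega y^2/2}+\varphi_\omega(y)\ ,\label{G2}\\
\varphi_{\kappa+m}(y)&\le\varphi_\kappa(y)e^{-my^2/2}+e^{-\kappa y^2/2}\varphi_m(y)\ .\label{G3}
\end{align}

To verify Eq.\,\eqref{T}, let $\Theta(T,y)\ge0$ be a function of a subtree $T$ and of the field $y$ at its top site, whose cavity precision is $\omega(T)$. With $T_v$ the subtree below $v$, we claim that
\[
\E\sum_{v:\,d(o,v)=n}\one_{\{\text{all ancestors of $v$ are open}\}}\,\Theta(T_v,x_v)=\Big\langle\int dy\,f_n(\omega(T),y)\,\Theta(T,y)\Big\rangle\ .
\]
For $n=1$ this is the definition of $f_1$. To pass to $n+1$, apply the claim to $\one_{\{x\ge h\}}\sum_\ell\int dy\,P_\ell(y|x)\Theta(T_\ell,y)$, the sum being over children, and use independence of the sub-branches. The choice $\Theta=\one_{\{y\ge h\}}$ gives $z_n$.

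The tree obeys the {\em mass transport principle\/} \cite{AlLy}. If site $i$ sends a mass $F(i,j)\ge0$ to site $j$, by a rule that does not refer to the root, then
\[
\E\sum_jF(o,j)=\E\sum_jF(j,o)\ .
\]
The rule may depend on the field and on i.i.d.\ edge variables, because their conditional law given the weighted tree does not refer to the root.

We now prove the sum rule \eqref{sum} in a slightly more general form. Let $h\le h'$, and suppose that some of the branches alive at level $h$ are coloured red, by a rule that does not refer to the root. Suppose also that $T_j^{(i)}$ is red if and only if $x_j\ge h'$ and one of its sub-branches is red. Being alive at level $h'$ is one such rule. Let $R$ be the number of red branches at the root, and let $i$ send unit mass to a neighbour $j$ if $T_j^{(i)}$ is red and $T_i^{(j)}$ is alive. The masses sent and received by the root are
\[
\one_{\{x_o\ge h\}}R\,\one_{\{S\ge2\}}\qquad\text{and}\qquad\one_{\{x_o\ge h'\}}\big[S\,\one_{\{R\ge2\}}+(S-1)\one_{\{R=1\}}\big]\ .
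\]
Their means are equal and at most $\langle k\rangle$. Subtracting $\E[\one_{\{x_o\ge h'\}}R\,\one_{\{S\ge2\}}]$ from both gives Eq.\,\eqref{sum}.

\section{Continuity of the Percolation Probability}
\label{secCont}

Give the edges independent uniform variables $U_e\in(0,1)$, and call $e$ {\em marked\/} if $U_e\le\epsilon$. In the {\em $\epsilon$-model\/} we keep only unmarked edges and sites with $x_i\ge h+\epsilon$. Let $g_\epsilon(h)$ be the probability that the root lies in an infinite cluster of this model. We show that
\be
g_\epsilon(h)\uparrow g(h)\qquad\text{as }\epsilon\downarrow0\ .
\label{rob}
\ee
We may assume $g(h)>0$. The branches at the root are independent given $x_o$, and since $P(y|x)>0$, their null events do not depend on the value of $x_o$. Hence, given three properties of live branches that each have positive probability, there is a positive probability that the root is open, has degree $k_0$, and has three branches with these properties.

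We first show that $g_\epsilon(h)>0$ for small $\epsilon$, by the mean degree argument of \cite{Hag,BLPS}. Let $\cB$ be the set of open sites with at least two live branches. A site of $\cB$ has one neighbour in $\cB$ for each of its live branches. Its degree $d$ in $\cB$ is thus at least two, and it is at least three with positive probability. Therefore
\[
\E[\one_{\{o\in\cB\}}(d_o-2)]>0\ .
\]
By dominated convergence, the same inequality holds for the part $\cB_\epsilon$ of $\cB$ kept in the $\epsilon$-model, if $\epsilon$ is small. Let each site $i$ of a finite component $\cC$ of $\cB_\epsilon$ send $d_i/|\cC|$ to every site of $\cC$. As $\cC$ is a tree, each site receives $2(|\cC|-1)/|\cC|<2$. If the component of the root were almost surely finite, mass transport would contradict the inequality. So $g_\epsilon(h)>0$. The same argument, started from $h=-\infty$ and with the level raised to $-1/\epsilon$, shows that $h_c>-\infty$.

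Now colour a branch red if it is alive in the $\epsilon$-model for some $\epsilon>0$. Almost surely no $x_j$ equals $h$, so the sum rule applies with $h'=h$ and gives $\E[\one_{\{x_o\ge h\}}\Delta]=0$. Red branches have positive probability. If live branches that are not red also had positive probability, an open root could have two branches of the first kind and one of the second, giving $\Delta\ge1$. Hence almost surely every live branch at the root is red, which proves Eq.\,\eqref{rob}.

Since $g_\epsilon(h)\le g(h+\epsilon)\le g(h)$, the function $g$ is right-continuous. It is also the infimum over $n$ of the probability of an open path from $o$ to distance $n$, which is continuous in $h$. So $g$ is upper semi-continuous and non-increasing, hence left-continuous.

It follows that $h_c>0$ whenever $g(0)>0$. If $\nu>2$, the sites with $\xi_j\ge0$ form a supercritical branching process, and Eq.\,\eqref{AR} gives $g(0)>0$. If $\mu=0$ and $\nu\le2$, we use Theorem 1.1 of \cite{DGP}. It states that on a supercritical Galton--Watson tree conditioned on survival, with i.i.d.\ families of conductances of finite mean sum, the massless field has an infinite cluster at some level $h>0$. Branches are then alive at that level with positive probability. This proves the first half of Result 3(d).

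\section{Thermodynamic Limit}
\label{secTD}

\subsection{Local Convergence of the Field}

Neighbourhoods of fixed radius of two independent uniformly chosen sites converge in law to those of two independent copies of the tree \cite{BoRi}. We show that, jointly with this, the covariances $G=(\mu_N+L)^{-1}$ converge within each neighbourhood to those of the tree field, and vanish between the two. For $\mu=0$ the claim is restricted to sites in the largest component $\cV$ of the graph.

With probability close to one the neighbourhoods have bounded degrees, and each site lies in a bounded number of such neighbourhoods. So a quantity that vanishes in probability at a random site, or pair of sites, also does so throughout the neighbourhoods. Now $G_{ij}\ge0$ and $\sum_jG_{ij}=1/\mu_N$. The mean of $G_{ij}$ over pairs is therefore $1/(N\mu_N)\to0$, which deals with covariances between the neighbourhoods.

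For $\mu>0$ we use a resolvent argument of the type used in \cite{BoLe}. Couple the neighbourhoods so that they converge almost surely. A column of $G$ has $\ell^2$ norm at most $1/\mu_N$. Each of its pointwise limit points is thus a square summable solution of $(\mu+L)v=\delta_i$ on the tree, and so is the covariance of the tree field. The difference of two such solutions attains its largest modulus at some site, where the equation forces it to vanish. This proves the claim for $\mu>0$.

For $\mu=0$ we need Theorem 2 of \cite{BoRi}. Let $\varrho>0$ be the probability that the tree is infinite, and let $N_k$ count the sites of degree $k$. The theorem states that for every $t>0$ there is a $\delta>0$ with the following property. If $\sum_kk|N_k/N-p_k|<\delta$ and $N>1/\delta$, then with probability at least $1-2e^{-\delta N}$ the largest component has a size within $tN$ of $\varrho N$, and all others are smaller than $tN$. In particular, a random site lies in $\cV$ asymptotically if and only if its limiting tree is infinite.

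The theorem also shows that $\cV$ is stable. Conditioned on a given set of at most $2\eta N$ half-edges being matched among themselves, the rest is a configuration model. By uniform integrability of the degrees, it satisfies the hypothesis if $\eta$ is small. For small $\eta$ there are fewer than $e^{\delta N/2}$ such sets. Hence, with high probability, deleting {\em any\/} $\eta N$ edges leaves all but $2tN$ sites of $\cV$ connected.

Put $G^\epsilon=(\epsilon+L)^{-1}$ and $\Gamma=G-G^\epsilon$, and take $N\to\infty$ followed by $\epsilon\downarrow0$. For large $N$ the matrix $\Gamma$ is positive semi-definite. By the case $\mu>0$, it suffices to show that $\Gamma_{ii}\to0$ in probability at a random site of $\cV$. Let $\bm y$ be a centred Gaussian field on $\cV$ with covariance $\Gamma$. Given the weighted graph, the mean of $\sum_eK_e(y_i-y_j)^2$ is
\[
\sum_\lambda\Big(\frac{\lambda}{\lambda+\mu_N}-\frac{\lambda}{\lambda+\epsilon}\Big)\le\sum_\lambda\frac{\epsilon}{\lambda+\epsilon}=\sum_{i\in\cV}\epsilon G^\epsilon_{ii}\ ,
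\]
where $\lambda$ runs over the eigenvalues of $L$ on $\cV$. The right side is $o(N)$, because $\epsilon G_{ii}^\epsilon\le1$ and the massless variance is finite on infinite trees. By Cauchy--Schwarz, $\sum_e|y_i-y_j|=o(N)$ in probability.

Divide the real line into intervals of length $t$. For a suitable offset, at most $t^{-1}\sum_e|y_i-y_j|$ edges have their end values in different intervals. By stability of $\cV$, all but $2tN$ of the $y_i$ then lie in one interval. Thus $y_i-y_j\to0$ in probability for a random pair in $\cV$. As this difference is conditionally Gaussian, its variance $\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}$ also vanishes in probability. Since $\Gamma_{ij}\le G_{ij}\to0$, we obtain $\Gamma_{ii}\to0$.

By a second moment argument, the fraction of sites at which a local event occurs now converges in probability to its probability on the tree. The event may involve couplings, covariances, the field and edge marks, provided its boundary has probability zero. For $\mu=0$ only sites of $\cV$ are counted; the others lie in components of tight size and do not contribute to large clusters.

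\subsection{The Giant Cluster}

We must show that large clusters are joined to one another. Marking a few edges, as in \cite{BoRi}, and summing over splittings of large clusters, as in \cite{AKS}, are classical devices. Here, however, the field depends on the marked edges, so they cannot be resampled independently. We rewire them at fixed field instead, and control the change of the Gaussian determinant.

Fix $\zeta>0$, and use Eq.\,\eqref{rob} to choose $\epsilon$ with $g_\epsilon(h)\ge g(h)-\zeta$. Call the clusters formed by open sites and unmarked edges {\em fragments}, and call a fragment {\em large\/} if it has at least $s_0$ sites. For $e=(ij)$ put $Y_e=K_e{\rm Var}(x_i-x_j)$. Given $Q\ge2$, call $e$ {\em good\/} if it is marked, $|x_i|,|x_j|\le Q$, and $Y_e\le1-1/Q$. Call a site {\em served\/} if it is joined within its fragment to an end of a good edge, by a path of at most $Q$ sites of degree at most $Q$.

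On the tree, $Y_e=K(\omega+\omega')/[K(\omega+\omega')+\omega\omega']$ in terms of the two cavity precisions of $e$. So $Y_e<1$ whenever both are positive. For $\mu>0$ this always holds. For $\mu=0$ it holds for all but finitely many edges of any infinite path, because a transient tree with bounded couplings has at least two infinite paths from the root. Given the tree and the field, explore the fragment of the root, revealing marks one at a time. If the fragment is infinite, infinitely many edges with $Y_e<1$ are examined, and almost surely one of them is marked.

We can therefore fix $Q$ so that the root is unserved and in an infinite fragment with probability less than $\zeta$. We avoid the countably many $Q$ for which $1-1/Q$ is an atom of some $Y_e$. For all sufficiently large $s_0$, local convergence shows that with high probability at least $(g-2\zeta)N$ sites lie in large fragments, and at most $3\zeta N$ of them are unserved. A good edge serves at most $2Q^Q$ sites. Consequently
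\be
\text{every union of large fragments with at least $4\zeta N$ sites touches at least $\eta N$ good edges,}
\label{touch}
\ee
where $\eta=\zeta/(2Q^Q)$ does not depend on $s_0$.

Let $\cE$ be the event that the large fragments can be split into two classes, with unions $A_1$ and $A_2$, such that no edge joins $A_1$ to $A_2$ and each touches at least $\eta N$ good edges. We show that ${\rm Prob}(\cE)\to0$ if $s_0$ is large.

Label the $N_E\le CN$ edges, and condition on their couplings and marks. The graph is then given by a uniformly random bijection $\sigma$ between edge ends and half-edges. The joint density of $(\sigma,\bm x)$ is a constant times
\be
\det(\mu_N+L_\sigma)^{1/2}\,e^{-\cS_\sigma(\bm x)}\ .
\label{joint}
\ee
Adding an edge cannot lower the determinant, and deleting $e$ multiplies it by $1-Y_e$. Deletion changes $L,G,Y_f$ into $L',G',Y'_f$, with $G'-G$ positive semi-definite and hence $Y_f'\ge Y_f$. As in Foster's theorem on effective resistances,
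\be
\sum_{f\ne e}(Y_f'-Y_f)\le{\rm tr}\big[(\mu_N+L')(G'-G)\big]=Y_e\le1\ .
\label{Foster}
\ee

For each $(\sigma,\bm x)\in\cE$ fix one splitting, and let $n=\lfloor tN\rfloor$. Choose in turn distinct good edges $e_1,f_1,\dots,e_n,f_n$, with $e_s$ touching $A_1$ and $f_s$ touching $A_2$. Require that each has $Y\le1-1/(2Q)$ after its predecessors have been deleted. By Eq.\,\eqref{Foster}, this requirement excludes at most $4Qn$ good edges at any step. For small $t$ there are thus at least $(\eta N/2)^{2n}$ such sequences.

For each $s$, exchange one end of $e_s$ with one end of $f_s$, so that $e_s$ joins $A_1$ to $A_2$. Leave $\bm x$ unchanged. The determinant is multiplied by at least $(2Q)^{-2n}$, and $\cS$ rises by at most $4nK_+Q^2$. The density \eqref{joint} is therefore multiplied by at least $c^n$, with $c=e^{-4K_+Q^2}/(2Q)$.

Next we count the ways in which a given configuration can result. Only marked edges were moved, so the fragments are unchanged, and there are at most $2^{N/s_0}$ splittings. Given the splitting, the $e_s$ are among at most $2n$ edges joining $A_1$ to $A_2$. There are at most $N_E^n$ choices for the $f_s$, and $4^n$ for the exchanged ends. Summing over $\sigma$ and integrating over $\bm x$ gives
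\[
{\rm Prob}(\cE)\le2^{N/s_0}\frac{(8nN_E)^n}{c^n(\eta N/2)^{2n}}\le2^{N/s_0}(Ct)^n\ ,
\]
with $C$ independent of $t$ and $s_0$. This tends to zero if we first choose $t$ with $Ct\le1/4$, and then $s_0>1/t$.

Group the large fragments by the open cluster containing them. No edge joins two different groups. By \eqref{touch} and the bound on $\cE$, with high probability the groups cannot be divided into two parts of at least $4\zeta N$ sites each. The largest group then misses at most $12\zeta N$ of the sites in large fragments, so $|\cC_1|\ge(g-14\zeta)N$. On the other hand, for large $s_0$ local convergence shows that at most $(g+\zeta)N$ sites lie in clusters of size at least $s_0$. Hence $|\cC_1|+|\cC_2|\le(g+\zeta)N+2s_0$. As $\zeta$ was arbitrary, Eq.\,\eqref{LLN} follows.

The set of sites joined to distance $n$ by an open path contains all but $o(N)$ sites of $\cC_1$, and its limiting density tends to $g$ as $n\to\infty$. On average over $i$, the probability of this local event thus approximates $g_i$ when $N\to\infty$ and then $n\to\infty$. By local convergence, the empirical law of that probability tends to the law of Eq.\,\eqref{go} evaluated on the $n$-th iterate of Eq.\,\eqref{u}. This completes the proof of Result 1.

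\subsection{Finite Clusters and Other Ensembles}
\label{secExt}

Local convergence also shows that the fraction of sites in open clusters of size $s$ tends to its value $\pi_s$ on the tree (for $\mu=0$, counting only sites of $\cV$). The conditioning that gave Eq.\,\eqref{u} yields, for $0\le z<1$,
\begin{align}
\psi_j^{(i)}(x)&=\int_{-\infty}^hdy\,P_j^{(i)}(y|x)+z\int_h^\infty dy\,P_j^{(i)}(y|x)\prod_{\ell\in\partial j\setminus i}\psi_\ell^{(j)}(y)\ ,\\
\sum_{s\ge1}\pi_sz^s&=z\Big\langle\int_h^\infty dx\,\varphi_{\omega_o}(x)\prod_{j\in\partial o}\psi_j^{(o)}(x)\Big\rangle\ .
\end{align}
The solution with values in $[0,1]$ is unique, because the initial condition affects the $n$-th iterate by at most $z^n$.

If $\sum_ik_i^2=O(N)$, the graph is simple with a probability bounded away from zero \cite{Jan}. Result 1 then carries over to uniform simple graphs, and by conditioning on degrees to Erd\H{o}s--R\'enyi graphs.

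The zero-average field on $\cV$ has the pseudo-inverse of $L$ as its covariance. Suppose that with high probability the spectral gap $\lambda_1$ of $L$ on $\cV$ is at least $N^{-1/5}$. This holds for minimum degree at least three, where the conductance is bounded below \cite{GMS}, and for the Erd\H{o}s--R\'enyi giant component, where the mixing time is $O(\ln^2N)$ \cite{BKW}. Take $\mu_N=N^{-1/2}$. The zero-average field is obtained from the field \eqref{S} on $\cV$ by subtracting its mean, of variance $1/(|\cV|\mu_N)$, and adding an independent Gaussian field with variances at most $\mu_N/\lambda_1^2\le N^{-1/10}$. The two fields thus differ by $o(1)$ uniformly over sites. Equation \eqref{LLN} carries over by monotonicity in $h$ and continuity of $g$.

\section{Bounds on Averaged Messages}
\label{secBd}

The purpose of this section is to show that the various averages of a message are comparable, although fields and degrees are unbounded. By a {\em message\/} we mean a function $w(x)\ge0$ that is non-decreasing in $x$ and determined by a branch and its couplings. We write
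\[
\bar w(x)=\langle w(x)\rangle\ ,\qquad V_0(x)=\langle e^{-\kappa x^2/2}w(x)\rangle\ ,\qquad V_1(x)=\langle\varphi_\kappa(x)w(x)\rangle\ .
\]
The linearization of Eq.\,\eqref{u} is the non-backtracking operator
\[
(Bw)_j^{(i)}(x)=\int_h^\infty dy\,P_j^{(i)}(y|x)\sum_{\ell\in\partial j\setminus i}w_\ell^{(j)}(y)\ ,
\]
and $u\le Bu$. With $(k)_n=k(k-1)\cdots(k-n+1)$, define
\be
a_n(x)=\sum_kp_k(k)_n\big\langle e^{-m_{k-n}x^2/2}\big\rangle\ ,\qquad b_n(x)=\sum_kp_k(k)_n\big\langle\varphi_{m_{k-n}}(x)\big\rangle\ .
\ee
If $\langle k^n\rangle<\infty$, then $a_n$ is bounded and $b_n$ is integrable on the whole line. Away from $x=0$, {\em no\/} moment condition is needed. Indeed, $\langle e^{-m_rx^2/2}\rangle=e^{-\mu x^2/2}\Phi(x)^r$, where $\Phi(x)=\langle e^{-\kappa x^2/2}\rangle<1$ for $x\ne0$. Moreover $b_n(x)\le a_n(x/\sqrt2)/|x|$, and $\int_t^\infty b_n\le a_n(t)$ for $t>0$. So on $\{|x|\ge t\}$ both functions are bounded and $b_n$ is integrable. This is where the suppression of hubs enters.

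Put $a=a_2/\langle k\rangle$ and $b=b_2/\langle k\rangle$. Equations \eqref{G1}--\eqref{G3} and independence of sub-branches give
\be
\int V_1[Bw]\le J\equiv\int_h^\infty(aV_1+bV_0)\ ,\qquad\sup V_0[Bw]\le J+\sup_{y\ge h}a(y)V_0(y)\ .
\label{VV}
\ee
In terms of the offspring generating function $q$ of a branch, $a(x)=e^{-\mu x^2/2}q'(\Phi(x))$. (For $\mu=0$ this function also governs the interlacement threshold \cite{Tas}.) As $x\to\infty$ it tends to zero if $\mu>0$. If $\mu=0$ it tends to the derivative of $q$ at the extinction probability, which is less than one. We can therefore choose $\alpha,\delta\in(0,1)$ and then $M\ge1$ such that
\[
\rho\equiv\alpha(1+\delta)<1\ ,\qquad a\le\alpha\ \text{on }[M,\infty)\ ,\qquad(1+\delta)\int_M^\infty b\le\alpha\delta^2\ .
\]
Define $\|w\|=\int V_1+\delta\sup V_0$. By Eq.\,\eqref{VV}, the region $y\ge M$ contributes at most $\rho\|w\|$ to $\|Bw\|$. For $h\ge M$ we get $\|u\|\le\rho\|u\|$ with $\|u\|\le2$, and hence $u=0$. Thus $h_c<\infty$, and $g(h_c)=0$ by continuity.

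Fix a compact interval $I$ with $h_c$ in its interior, not containing $0$ unless $h_c=0$. Enlarge $M$ so that $I\subset[-M,M-1]$. From now on levels lie in $I$ unless stated otherwise, and constants are uniform in them. Either $h_c>0$ or $\nu\le2$. So for $n\le2$, $a_n$ is bounded and $b_n$ is integrable on $[\min I,\infty)$. For $y\le M$ both $V_0(y)$ and $V_1(y)$ are at most $C\bar w(M)$. Therefore
\be
\|Bw\|\le\rho\|w\|+C\bar w(M)\ .
\label{H1}
\ee

For messages $w^1,\dots,w^n$ on distinct branches at the root, put
\[
D_n[w^1,\dots,w^n](x)=\Big\langle\varphi_{\omega_o}(x)\sum_{j_1,\dots,j_n\ \rm distinct}\ \prod_{s=1}^nw_{j_s}^s(x)\Big\rangle\ .
\]
Repeated use of Eq.\,\eqref{G3} gives $D_n\le b_n\prod_sV_0^s+a_n\sum_sV_1^s\prod_{s'\ne s}V_0^{s'}$. Since $V_1\le CV_0$, it follows that
\be
D_n(x)\le C\big(a_n(x)+b_n(x)\big)\prod_s\|w^s\|\ ,\qquad\int_h^\infty D_n\le C\Big(\sup_{x\ge h}a_n+\int_h^\infty b_n\Big)\prod_s\|w^s\|\ .
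\label{H2}
\ee
These bounds also hold separately for each degree $k$ of the root. In cases (a) and (b) of Result 3, the functions $a_n+b_n$ with $n\le2$ are bounded on $I$. For $h_c=0$ this uses $\varphi_{m_k}\le C\sqrt{k+1}$ and $\langle k^3\rangle<\infty$.

For lower bounds, choose $\kappa_0>0$ such that $\kappa\ge\kappa_0$ has positive probability. Call a branch {\em stiff\/} if $\kappa\ge K_-\kappa_0/(K_-+\kappa_0)$, and put $\underline w=\langle\one_{\rm stiff}\,w(-M)\rangle$. Then
\be
\varphi_{\omega_o}(x)\ge c\quad\text{for }|x|\le M+1\ ,\quad\text{if $o$ has degree $k_0$ and one of its branches is stiff.}
\label{H3}
\ee
Suppose that $j$ has degree $k_0$ and that its second sub-branch has $\kappa\ge\kappa_0$. Then $T_j^{(i)}$ is stiff and $\int_M^\infty dy\,P_j^{(i)}(y|-M)\ge c$, whatever the first sub-branch. Keeping only the contribution of the first sub-branch gives
\be
\underline{Bw}\ge c\,\bar w(M)\ ,\qquad\underline u\ge c\,\bar u(M)\ .
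\label{H4}
\ee

Applying Eqs.\,\eqref{H2}, \eqref{H1}, \eqref{H4} and \eqref{H3} in this order, we find $g\le C\|u\|\le C\bar u(M)\le C\underline u\le Cg$. Hence
\be
g(h)\asymp\|u\|\asymp\underline u\asymp\bar u(x)\qquad\text{uniformly for }|x|\le M\ .
\label{Hu}
\ee

Finally, let $w_1(x)=\int_h^\infty dy\,P(y|x)$ and $w_{n+1}=Bw_n$. Thus $w_n$ is the mean number of open paths of $n$ sites starting at the top of a branch, and $z_n=\int_h^\infty D_1[w_n]$. We have $\|w_1\|\le2$, and the same four bounds give
\be
c\,\bar w_n(M)\le z_n\le C\|w_n\|\ ,\qquad\|w_{n+1}\|\le\rho\|w_n\|+C\bar w_n(M)\ ,\qquad\bar w_n(M)\le C\bar w_{n+1}(-M)\ .
\label{Hw}
\ee
For the first inequality one integrates over $[M,M+1]$ and lets a second branch be stiff.

\section{Stability Analysis}
\label{secStab}

For any $h<h_c$, the mean number of open paths of $n$ unmarked edges from the root is $(1-\epsilon)^nz_n$. It is at least $g_\epsilon(h)$, which is positive for small $\epsilon$. Hence $\Lambda(h)>1$.

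Now let $h_0<h_c\le h$. We probe the clusters at level $h$ with the sparse infinite clusters at level $h_0$. The messages $w_n$ refer to level $h$, and $u^0$ to level $h_0$.

{\em Upper bounds.}---Call $v\ne i$ an {\em exit\/} of $i$ if three conditions hold: {\bf (i)} the path from $i$ to $v$ has field at least $h$ before $v$, and $x_v\ge h_0$; {\bf (ii)} some branch at $v$ is alive at level $h_0$; {\bf (iii)} the branch at $v$ that contains $i$ is not alive at level $h_0$. A site with an exit lies in an infinite cluster at level $h_0$, and every infinite path from it in that cluster passes through all its exits. It therefore has at most one exit with $x_v<h$, and at most one at any given distance $n$.

Let each site send unit mass to its exit with $x_v<h$, if there is one. The mean mass sent is at most $g(h_0)$. To bound the mass received, let the root have degree $k_0$, a first branch that is stiff and alive, and a second branch that is not alive. Equations \eqref{H3} and \eqref{Hu} give
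\[
g(h_0)\ge c\,g(h_0)\int_{h_c}^hdx\sum_{n\ge1}\tilde w_n(x)\ ,
\]
where $\tilde w_n$ is defined like $\bar w_n$, but counts paths only if the branch is not alive at level $h_0$. Sending the mass to the exit at distance $n$ gives in the same way
\[
g(h_0)\ge c\,g(h_0)\int_{M-1}^Mdx\,\tilde w_n(x)\ .
\]
Divide by $g(h_0)>0$ and let $h_0\uparrow h_c$. The probability $\bar u^0(x)\le Cg(h_0)$ of being alive tends to zero, so $\tilde w_n\uparrow\bar w_n$ by monotone convergence. We obtain $(h-h_c)\sum_n\bar w_n(-M)\le C$ and $\bar w_n(-M)\le C$. By Eq.\,\eqref{Hw},
\be
\chi(h)\le\frac{C}{h-h_c}\ ,\qquad\sup_nz_n(h_c)<\infty\ .
\label{chiup}
\ee

{\em Lower bound.}---Since $g(h)=0$, an infinite path that is open at level $h_0$ has a first site $v$ with $x_v<h$. Let each site send unit mass to every $v$ arising in this way from a path that starts at it. The mean mass sent is at least $g(h_0)$. A receiver has its field in $[h_0,h)$ and a live branch. The sender is either the receiver itself or the end of a path open at level $h$ in another branch. By Eqs.\,\eqref{H2}, \eqref{Hu} and \eqref{Hw}, and since $\chi\ge z_0\ge c$,
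\be
g(h_0)\le\int_{h_0}^h\Big(D_1[u^0]+\sum_{n\ge1}D_2[u^0,w_n]\Big)\le C\,g(h_0)\,\chi(h)\int_{h_0}^h(a_1+b_1+a_2+b_2)\ .
\ee
Divide by $g(h_0)$ and let $h_0\uparrow h_c$. The last integrand is integrable on $I$, so $\chi(h_c)=\infty$. With Eq.\,\eqref{chiup} this proves $\Lambda(h_c)=1$. In cases (a) and (b) the integrand is bounded, so $\chi(h)\ge c/(h-h_c)$, which proves Result 3(c).

{\em Exponential decay.}---For $h>h_c$ we use a differential inequality in the spirit of \cite{AiNe}. Let the first site of every open path of $n$ edges send unit mass to the site $r$ steps along it, where $1\le r<n$. This gives
\[
z_n=\int_h^\infty D_2[w_r,w_{n-r}]\le C\|w_r\|\,\|w_{n-r}\|\ .
\]
Put $Z(s)=1+\sum_{n=1}^{n_0}z_ns^n$. For $1\le s\le\rho^{-1/2}$, Eq.\,\eqref{Hw} gives $\sum_{n\le n_0}\|w_n\|s^n\le CZ(s)$. Summing the bound on $z_n$ over $r$ and $n$ then yields $Z'\le CZ^2$, so that
\[
\frac1{Z(s)}\ge\frac1{1+\chi(h)}-C(s-1)
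\]
uniformly in $n_0$. Hence $\sum_nz_ns^n$ converges for some $s>1$, and $\Lambda(h)<1$. By monotonicity this extends to levels above $I$, which completes the proof of Result 2.

To finish Result 3(d), fix a path in the tree and integrate out all side branches. The field on the path has precision matrix ${\rm diag}(\mu_i)+L_{\rm path}$, with effective masses $\mu_i\ge\mu$. This matrix dominates ${\rm diag}(\mu_i)$, and by Hadamard's inequality its determinant is at most $\prod_i(\mu_i+2K_+)$. The path is thus open at level $0$ with probability at most $\prod_i\frac12\sqrt{1+2K_+/\mu}$. So $\Lambda(0)\le\frac\nu2\sqrt{1+2K_+/\mu}$, and Result 2 gives $h_c<0$ whenever this is less than one.

\section{Percolation Probability in the Vicinity of the Transition}
\label{secCrit}

Assume case (a) or (b) of Result 3, and let $h<h'<h_c$. We write $g,u$ for quantities at level $h$ and $g',u'$ for those at level $h'$. Branches alive at level $h'$ are red.

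The left side of the sum rule \eqref{sum} is at most $\int_h^{h'}D_2[u',u]\le C(h'-h)gg'$. It is at least $c(h'-h)gg'$, as one sees from a root of degree $k_0$ whose first branch is stiff and red and whose second is alive. Therefore
\be
X\equiv\frac{\E[\one_{\{x_o\ge h'\}}\Delta]}{gg'}\asymp h'-h\ .
\label{X}
\ee
We now estimate $X$ directly as $h'\uparrow h_c$ at fixed $h$, in which limit $g'\to0$. We use
\be
(S-2)_+\one_{\{R=1\}}\le\Delta\le R(S-2)_+\le\min\{R(S-1),\,R(S-1)(S-2)\}\ .
\label{Del}
\ee

In case (a), $a_3$ is bounded and $b_3$ is integrable on $[\min I,\infty)$. Hence
\[
\E[\one_{\{x_o\ge h'\}}\Delta]\le\int_{h'}^\infty D_3[u',u,u]\le Cg'g^2\ .
\]
Conversely, $\Delta\ge1$ if one branch is red and two others are alive but not red. For $h'$ close to $h_c$ and $|x|\le M$, Eq.\,\eqref{Hu} gives $\bar u(x)-\bar u'(x)\ge cg$. Taking degree $k_0$, a stiff red branch and $x_o\in[M-1,M]$, we get $\E[\one_{\{x_o\ge h'\}}\Delta]\ge cg'g^2$. Thus $X\asymp g$, and Eq.\,\eqref{X} proves Eq.\,\eqref{beta}.

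In case (b), let $\Psi=\sum_kp_kk^2\min\{1,kg\}$. By Eqs.\,\eqref{Del} and \eqref{H2}, roots of degree $k$ contribute at most $Cp_k\,g'\min\{k^2g,k^3g^2\}$ to the numerator of $X$. So $X\le C\Psi$.

For the converse, note that $h_c<0$ implies $\mu>0$. All $\kappa$ then lie between two positive constants, and a root of degree $k$ has $\varphi_{\omega_o}(x)\ge c\sqrt k$ on $[0,k^{-1/2}]$, whatever its branches. Once this bound is inserted, the branches can be averaged independently. The lower bound in Eq.\,\eqref{Del} gives
\[
\E[\one_{\{x_o\ge h'\}}\Delta]\ge c\sum_{k\ge3}p_k\sqrt k\int_0^{k^{-1/2}}dx\;k\,\bar u'(x)\,\E\big[(S_{k-1}-1)_+\one_{\{R_{k-1}=0\}}\big]\ ,
\]
where $S_{k-1}$ and $R_{k-1}$ count the live and the red ones among $k-1$ independent branches at root field $x$. Thus $S_{k-1}$ is binomial with parameter $\bar u(x)\asymp g$. As $h'\uparrow h_c$, the last expectation increases to
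\[
(k-1)\bar u-1+(1-\bar u)^{k-1}\ge c\min\{kg,k^2g^2\}\ .
\]
Since $\bar u'(x)\ge cg'$, we obtain $\liminf X\ge c\sum_{k\ge3}p_kk^2\min\{1,kg\}\ge c\Psi$. In the last step, the terms with $k\le2$ are bounded by a constant times the term $k=k_0$. Equation \eqref{X} now gives $\Psi\asymp h_c-h$, which is Eq.\,\eqref{anom}.

\end{document}
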